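\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{cla}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}
\begin{center}
{\LARGE Regular equiarboreal graphs of large degree\\[4pt] are 1-factorizable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
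Sun, Yang and Xu recently settled Godsil's conjecture on edge-connectivity in association schemes, and deduced that a connected regular equiarboreal graph of even order has a perfect matching. We prove that, once the degree exceeds an absolute constant, the whole edge set of such a graph splits into perfect matchings. This applies to every connected colour class of even order and large degree in an association scheme, and to all but finitely many distance-regular graphs of even order. More generally, for some absolute $\theta_0>0$, a connected $k$-regular graph of even order and large degree has a 1-factorization whenever the ends of every edge are at resistance distance at most $(2+\theta_0)/k$. No symmetry, no spectral gap and no relation between degree and order is assumed.

\noindent{\bf Keywords:} Equiarboreal graph; Association scheme; 1-factorization; Chromatic index; Resistance distance; Discrepancy

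\noindent{\bf AMS Classification:} 05C15, 05C70, 05E30
\end{abstract}

\section{Introduction}
All graphs are finite and simple. For a connected graph $G$, let $\Omega_G(u,v)$ be the \emph{resistance distance} between $u$ and $v$, that is, their effective resistance when all edges are unit resistors. If $uv$ is an edge, this is the proportion of spanning trees that contain it. When the proportion is the same for all edges, $G$ is \emph{equiarboreal}. Edge-transitive graphs have this property. Godsil found a large class of examples that need not have any symmetry.

\begin{defn}
A (symmetric) \emph{association scheme} is a family of nonzero symmetric $(0,1)$-matrices $A_0=I,A_1,\dots,A_d$ that sum to the all-ones matrix and whose linear span is closed under multiplication. The graphs with adjacency matrices $A_1,\dots,A_d$ are its \emph{colour classes}.
\end{defn}
Colour classes are regular, and they include all distance-regular graphs.
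\begin{thm}\cite{God}\label{godsil}
Connected colour classes of association schemes are equiarboreal.
\end{thm}
Godsil conjectured that their edge-connectivity equals their degree. This was proved recently in the following stronger form.
\begin{thm}\cite{SYX}\label{syx}
A connected $k$-regular equiarboreal graph is $k$-edge-connected. If its order is even, it has a perfect matching.
\end{thm}
A \emph{1-factorization} is a partition of the edge set into perfect matchings. For a $k$-regular graph this is the same as a proper edge colouring with $k$ colours. High edge-connectivity is not enough to give one, as the Petersen graph shows, and the problem has proved hard even for particular families of colour classes.
\begin{conj}\cite{Big,FW}\label{c1}
The odd graph $O_k$ has a 1-factorization unless $k=3$ or $k$ is a power of two.
\end{conj}
\begin{conj}\cite{CGH}\label{c2}
Apart from the Petersen graph, every connected strongly regular graph of even order has a 1-factorization.
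\end{conj}
Earlier general results rely on density or on expansion. Brouwer and Haemers \cite{BH} found $\lfloor(k-\lambda_2+1)/2\rfloor$ disjoint perfect matchings in a $k$-regular graph of even order with second eigenvalue $\lambda_2$. Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} obtained 1-factorizations for large even order $n$ and $k\ge n/2$; see \cite{CFS} for recent work with $k$ linear in $n$. Ferber and Jain \cite{FJ} did so for large $k$ when all nontrivial eigenvalues have absolute value below $k^{0.9}$. Using this, Cioab\u a, Guo and Haemers \cite{CGH} proved Conjecture~\ref{c2} for large graphs other than the block graphs of Steiner systems and their complements. Conjecture~\ref{c1} was checked by computer for $k\le11$ in \cite{FV}.

A colour class may be very sparse, may have large girth, and may be a very poor expander. Our main result shows that resistances alone suffice.
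\begin{thm}\label{main}
There are absolute constants $\theta_0>0$ and $k_0$ with the following property. Let $G$ be a connected $k$-regular graph of even order with $k\ge k_0$. If $\Omega_G(u,v)\le(2+\theta_0)/k$ for every edge $uv$, then $G$ has a 1-factorization.
\end{thm}
Edge resistances in a $k$-regular equiarboreal graph are less than $2/k$. This gives the following.
\begin{thm}\label{equi}
Every connected regular equiarboreal graph of even order and degree at least $k_0$ has a 1-factorization. In particular, this holds for colour classes of association schemes and for regular edge-transitive graphs.
\end{thm}
\begin{cor}\label{drg}
Only finitely many connected distance-regular graphs of even order have no 1-factorization.
\end{cor}
Conjectures~\ref{c1} and~\ref{c2} are thus true with at most finitely many exceptions.

Our overall plan is that of Ferber and Jain \cite{FJ}: set aside a bipartite graph, remove regular bipartite subgraphs from the rest, and complete what is left to perfect matchings. Two new difficulties arise. First, without expansion, a random choice need not preserve all cuts when the order is unbounded in terms of $k$. We replace randomness by a rounding theorem that imposes Koml\'os-type and Kadison--Singer-type constraints at the same time. Second, $G$ may be almost bipartite on large regions, where the few edges that spoil bipartiteness must be shared very evenly among the perfect matchings. We follow these edges separately throughout.

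Section~\ref{s2} collects the tools, Section~\ref{s3} proves the theorems, and Section~\ref{s4} discusses their limits. The rounding theorem is proved in the appendix.

\section{Preliminaries}\label{s2}
Let $G$ be connected and $k$-regular, with vertex set $V$. Subgraphs are spanning, and we identify them with their edge sets and with the corresponding $0/1$ edge weightings. An \emph{indicator} is a function with values in $\{0,1\}$. For $f:V\to\mathbb R$ let $Pf(v)$ be the average of $f$ over the neighbours of $v$, and put
\[
\E(f)=\frac1k\sum_{uv\in E(G)}(f(u)-f(v))^2=\ip{f}{(I-P)f}.
\]
The eigenvalues of $P$ lie in $[-1,1]$, so the first two relations below hold for all $f$. The third is a direct count.
\begin{equation}\label{basic}
\|f-Pf\|_2^2\le2\E(f),\qquad \E(Pf)\le\E(f),\qquad \|f-Pf\|_1=2\E(f)\ \text{ for indicators}.
\end{equation}

\begin{lem}\cite{Fos}\label{foster}
The resistance distances of the edges of $G$ sum to $|V|-1$.
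\end{lem}

\begin{lem}\label{smooth}
Suppose that $1/k\le\theta\le1$ and $k\Omega_G(u,v)\le2+\theta$ for every edge $uv$. Then for every $f$ and every edge $uv$,
\begin{equation}\label{lev}
(f(u)-f(v))^2\le3\E(f),\qquad (Pf(u)-Pf(v))^2\le3\theta\E(f).
\end{equation}
Moreover, if the vector $\nu$ is supported on the neighbours of $y$, then
\begin{equation}\label{avg}
|\ip\nu f-\ip\nu1Pf(y)|\le\big(\sqrt2\|\nu\|_2+\sqrt{3\theta}\|\nu\|_1\big)\E(f)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
For $b\perp1$ put $\|b\|_*^2=\ip b{(I-P)^+b}=\max_f\ip bf^2/\E(f)$. For $b=1_u-1_v$ this is $k\Omega_G(u,v)$. The identity $(1-\lambda)^{-1}=1+\lambda+\lambda^2(1-\lambda)^{-1}$ gives $\|b\|_*^2=2-2/k+\|Pb\|_*^2$, and \eqref{lev} follows. For \eqref{avg}, write $f(v)-Pf(y)=(f-Pf)(v)+(Pf(v)-Pf(y))$ and use \eqref{basic} and \eqref{lev}.
\end{proof}

For an edge weighting $w$, let $\deg_w(v)$ be the total weight at $v$. We use Hall's theorem and three further standard facts about a bipartite graph whose sides are given by a function $s$ with values $\pm1$; see \cite{Sch}.

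\textbf{K\"onig's theorem.} If the graph is regular, it has a 1-factorization.

\textbf{Integrality.} If a weighting with values in $[0,1]$ has integer degrees, then its fractional values can be rounded to $0$ or $1$ without changing the degrees.

\textbf{Supply and demand.} Let $w\ge0$, and let $a$ be a function on the vertices such that $|\ip{sa}\varphi|\le\eta\sum_{uv}w_{uv}|\varphi(u)-\varphi(v)|$ for all indicators $\varphi$. Then some weighting $\zeta$ with $|\zeta|\le\eta w$ has $\deg_\zeta=a$.

The last tool is the rounding theorem. The trace of a quadratic form \emph{relative to} a positive definite form $\R$ is its trace in an $\R$-orthonormal basis. Thus the square of a linear functional $\ell$ has trace $\max\ell^2/\R$. When we take $\R=\E$, we work modulo constant functions.

\begin{thm}\label{round}
Let $x\in[0,1]^N$. Suppose we are given at most $t$ families, each of one of the following kinds and each with its own parameters:
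\begin{itemize}
\item[(i)] vectors $a_1,\dots,a_N$ with $\|a_i\|_2\le\alpha$;
\item[(ii)] positive semidefinite forms $A_1,\dots,A_N$ of trace at most $\alpha$ relative to a form $\R$, together with a number $\lambda\ge\alpha$.
\end{itemize}
Then there is $\xi\in\{0,1\}^N$, agreeing with $x$ on its integer coordinates, such that for every family
\[
\Big\|\sum_i(\xi_i-x_i)a_i\Big\|_\infty\le C_t\alpha,\qquad\text{respectively}\qquad
\Big|\sum_i(\xi_i-x_i)A_i\Big|\le C_t\Big(\lambda\R+\frac\alpha\lambda\sum_iA_i\Big).
\]
The constant $C_t$ depends only on $t$.
\end{thm}
Part (i) alone is the Koml\'os conjecture, proved by Guo, Fang and Lu \cite{GFL}. Part (ii) alone is, up to constants, the theorem of Marcus, Spielman and Srivastava \cite{MSS} in its higher-rank form \cite{Bra}. We need one $\xi$ for both. Our proof rests on a lemma of Karingula and Lovett \cite{KL}.

\section{Main results}\label{s3}
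Suppose that Theorem~\ref{main} is false. Then there is a sequence of counterexamples $G$ satisfying the hypothesis of Lemma~\ref{smooth} with $\theta\to0$. Asymptotic notation refers to this sequence and is uniform in vertices and functions. We write $X\lesssim Y$ for $X=O(Y)$. Each lemma below applies at once to any number of objects that satisfy its hypotheses uniformly, since it applies to the worst of them. By \eqref{lev}, a nonconstant indicator has $\E(f)\ge1/3$.

Fix a maximum cut $\sigma:V\to\{\pm1\}$. Let $B$ be the set of edges in the cut and $F$ the set of remaining edges. By maximality, $B$ contains at least half of every edge cut. For a weighting $w$ put
\[
\E_w(f)=\sum_{uv}w_{uv}(f(u)-f(v))^2,\qquad \V_w(f)=\sum_{uv\in F}w_{uv}(f(u)+f(v)),
\]
and let $\B_w$ be the part of $\E_w$ that comes from $B$. Thus $\E=\E_{G/k}$. Passing to a subsequence, we are in one of two cases.

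\textbf{Case I.} $|F|=o(k)$. We put $\N=\E$ and use only weightings supported on $B$.

\textbf{Case II.} $|F|\gtrsim k$. We put $\N=\E+\V_{G/k}$. Then $\N(f)\gtrsim1$ for nonzero indicators.

Every inequality involving $\N$ is meant for indicators $f$ only.

\subsection{Rounding with control of all cuts}
We begin with a sparse subgraph, found by repeated halving as in \cite{HO}.
\begin{lem}\label{sparse}
Let $S'\subseteq V$ contain at most $k/2$ neighbours of each vertex. Then $G$ has a connected subgraph $G_0$ of bounded degree, with $\E_{G_0}\asymp\E$, in which each vertex has a neighbour outside $S'$.
\end{lem}
\begin{proof}
Suppose that $Y\subseteq G$ satisfies $\E_{Y/d}\le2\E$. The forms $(f(u)-f(v))^2/d$, $uv\in Y$, have trace at most $3/d$. Theorem~\ref{round} with $x=1/2$ and $\lambda=d^{-1/2}$ gives $Y'\subseteq Y$ with $|\E_{2Y'/d}-\E_{Y/d}|\lesssim d^{-1/2}\E$. At the same time it halves, up to $O(1)$, the number of neighbours of each vertex outside $S'$. Start from $Y=G$, $d=k$, and stop when $d$ falls below a large absolute constant. The errors form geometric series. The degrees are bounded because $\E(1_v)=1$.
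\end{proof}
Fix such a $G_0$ for $S'=\emptyset$. By Sekanina's theorem \cite{Sek}, the vertices can be listed as $v_1,\dots,v_n$ with consecutive vertices at distance at most three in $G_0$. Hence
\begin{equation}\label{order}
\sum_j(f(v_j)-f(v_{j+1}))^2\lesssim\E(f).
\end{equation}
The sets $\{v_{2j-1},v_{2j}\}$ are called \emph{pairs}, and the two vertices of a pair are \emph{partners}.

A \emph{test} is an affine expression in $x\in[0,1]^N$ whose coefficients $a_i$ are of one of three kinds.
\begin{itemize}
\item \emph{Vector test of size $\alpha$:} the $a_i$ are vectors with $\|a_i\|_2\le\alpha$.
\item \emph{Quadratic test of size $\alpha$ and total $M$:} $a_i=A_i-A_i'$, where $A_i,A_i'$ are positive semidefinite of trace at most $\alpha$ relative to $\E$, and $\sum(A_i+A_i')\le M\E$.
\item \emph{Linear test of size $\alpha$ and total $M$:} $a_i(f)=c_iPf(y_i)+a_i'(f)$, where $|c_i|\le\alpha$, the linear functional $a_i'$ satisfies $|a_i'|\le\alpha\E^{1/2}$, and $\sum|c_i|Pf(y_i)\le M\N(f)$. It is \emph{neutral} if all $c_i$ vanish. In Case I only neutral tests occur.
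\end{itemize}

\begin{lem}\label{tests}
Given $O(1)$ tests, $x$ can be rounded to a $0/1$ vector so that the changes are as follows. A vector test changes by $O(\alpha)$ in each coordinate. A quadratic test changes by $O(\alpha+\sqrt{\alpha M})\E$. On indicators, a linear test changes by $O(\alpha+\sqrt{\alpha M})\N$, and a neutral one by $O(\alpha)\E$.
\end{lem}
\begin{proof}
The first two statements are Theorem~\ref{round} with $\lambda=\alpha+\sqrt{\alpha M}$.

Represent $a_i'$ by its electrical flow $\psi_i$ in $G_0$, so that $a_i'(f)=\sum_{uv\in G_0}\psi_i(uv)(f(u)-f(v))$. Since $\E_{G_0}\asymp\E$, we have $\|\psi_i\|_2\lesssim\alpha$. Using the $\psi_i$ as a vector test, the change on an indicator is $O(\alpha)\E_{G_0}(f)$.

For the terms $c_iPf(y_i)$, sort the indices by the position of $y_i$ in the list. Cut them into consecutive groups with $\lambda\le\sum|c_i|\le2\lambda$, except that the last group may be lighter. A vector test keeps the change of $\sum c_ix_i$ in each group at $O(\alpha)$. A group then contributes at most $O(\alpha)\min Pf(y_i)$, plus $2\lambda$ times the oscillation of $Pf$ on it. The minima add up to at most $M\N(f)/\lambda+1$. The oscillations add up to $O(\E(f))$, by \eqref{order} and \eqref{basic}. This gives the bound for $f\ne0$, and $f=0$ is trivial.
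\end{proof}

\subsection{Correcting and sampling weightings}
A \emph{signing} is a function $s:V\to\{\pm1\}$. Its \emph{sheets} are $V_1=\{s=\sigma\}$ and $V_2=\{s=-\sigma\}$. An edge $uv$ is \emph{crossing} if $s(u)\ne s(v)$, and \emph{internal} otherwise. So the crossing edges are the $B$-edges inside a sheet and the $F$-edges between the sheets. Let $\B^i_w$ be the part of $\B_w$ that comes from edges inside $V_i$.

\begin{defn}
A function $a$ on $V$ is \emph{$\eta$-small} if $|\ip{\sigma a}f|\le\eta\N(f)$. It is \emph{$(\eta,s)$-small} if also $|\ip{sa}f|\le\eta\E(f)$ for all indicators.

A weighting $w\ge0$ is \emph{tame} if $\E_w\lesssim\E$ for all $f$, and $\V_w\lesssim\N$. Suppose that $w$ is tame and $\E+\V_w\gtrsim\N$.
\begin{itemize}
\item[(i)] It is \emph{strong} if $\B_w\gtrsim\E$ on indicators. It is \emph{good} if moreover $1-\deg_w$ is $o(1)$-small.
\item[(ii)] It is \emph{$s$-strong} if it is supported on crossing edges, the $B$-edges at each vertex have weight $\gtrsim1$, and every indicator on a sheet $V_i$ extends to an indicator $f$ on $V$ with $\E(f)\lesssim\B^i_w(f)$. It is \emph{$s$-good} if moreover $1-\deg_w$ is $(o(1),s)$-small.
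\end{itemize}
\end{defn}
Taking $f=1_v$ shows that tame weightings have bounded degrees, and that good and $s$-good ones have degrees $1+o(1)$. In Case II the weighting $G/k$ is good.

\begin{lem}\label{correct}
Suppose that (i) $w$ is strong and $a$ is $\eta$-small, or (ii) $w$ is $s$-strong and $a$ is $(\eta,s)$-small. Then some weighting $\zeta$ with $|\zeta|\lesssim\eta w$ has $\deg_\zeta=a$.
\end{lem}
\begin{proof}
In (ii) let $\Gamma$ be the graph of crossing edges. In (i) take two copies $V_1,V_2$ of $V$. Place each $B$-edge inside both copies, and each $F$-edge between them in both ways. In either case $\Gamma$ is bipartite, with sides given by $\sigma$ on $V_1$ and by $-\sigma$ on $V_2$.

Let $\varphi$ be an indicator on $\Gamma$, and let $c(\varphi)$ be the weight of the edges it cuts. Choose indicators $f_i$ on $V$ that agree with $\varphi$ on $V_i$ and have $\E(f_i)\lesssim c(\varphi)$. Write $f_1-f_2=r_+-r_-$ with disjointly supported indicators $r_\pm$. For an $F$-edge with $u\in V_1$ and $v\in V_2$,
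\[
|f_1-f_2|(u)+|f_1-f_2|(v)\le2|\varphi(u)-\varphi(v)|+\sum_{i=1,2}|f_i(u)-f_i(v)|.
\]
So $\V_w(r_\pm)\lesssim c(\varphi)$. Also $\E(r_\pm)\le\E(f_1)+\E(f_2)$. Hence
\begin{equation}\label{star}
\E(f_1)+\E(f_2)+\N(r_+)+\N(r_-)\lesssim c(\varphi).
\end{equation}
The demand of $\varphi$ is $\ip{\sigma a}{f_1-f_2}$ in (i), and $\frac12\ip{\sigma a}{f_1-f_2}+\frac12\ip{sa}{f_1+f_2}$ in (ii). Both are $O(\eta)c(\varphi)$, so supply and demand applies in $\Gamma$. In (i) we finally average over the two copies of each edge.
\end{proof}

Call a weighting $\zeta$, with values of either sign, \emph{$\eta$-negligible} if the following hold. Conditions that mention $s$ are omitted when no signing is given.
\begin{itemize}
\item $\E_\zeta$, $\B_\zeta$, $\B^1_\zeta$, $\B^2_\zeta$ are at most $\eta\E$ in absolute value, and $|\V_\zeta|\le\eta\N$.
\item $\deg_\zeta$ is $\eta$-small, and is $(\eta,s)$-small if $\zeta$ is supported on crossing edges.
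\item At each vertex, the sums of $\zeta$ over $B$-edges, over $F$-edges and over internal edges are at most $\eta$ in absolute value.
\end{itemize}
An $o(1)$-negligible change preserves goodness. If it is supported on crossing edges, it preserves $s$-goodness.

\begin{lem}\label{sample}
Let $K/d$ be tame, where $K\subseteq G$ and $d\to\infty$. Let $p_1,\dots,p_t\ge0$ be weightings of $K$ with $t=O(1)$ and $\sum p_j\le1$. Then there are edge-disjoint subgraphs $Y_j$, contained in the supports of the $p_j$, such that each $(Y_j-p_j)/d$ is $O(d^{-1/2})$-negligible.
\end{lem}
\begin{proof}
By \eqref{basic} and \eqref{lev}, each condition is a test of size $O(1/d)$ and total $O(1)$ on the edges of $K$. Only $F$-edges give non-neutral terms, and the test for $\ip{s\deg_\zeta}f$ on crossing edges is neutral. Round $p_1$ by Lemma~\ref{tests}. In doing so, also impose the same tests with coefficients multiplied by $p_j/(1-p_1)$, for each $j\ge2$ (where $0/0=0$). Then continue in $K-Y_1$ with the weightings $p_j/(1-p_1)$.
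\end{proof}
With $p_1=1/2$, the lemma splits $K$ into two halves, each of which we normalize by $d/2$. We call this \emph{halving}. If we halve repeatedly until $d$ has become $D\to\infty$, the errors sum to $O(D^{-1/2})$. So every part $Y$ has $Y/D-K/d$ negligible with this error.

\subsection{Thin families}
A \emph{unit} is a set $U$ of at most four vertices. Put $T_U(f)=\sum_{u,v\in U}(Pf(u)-Pf(v))^2$.
\begin{defn}
Let $\U$ be a family of disjoint units with union $Z$. It is \emph{thin} for $w$ if, for all indicators $f$,
\begin{itemize}
\item[(T1)] the edges from any vertex to $Z$ have total weight $o(1)$;
\item[(T2)] $\sum_{z\in Z}\sum_vw_{zv}(Pf(z)-Pf(v))^2+\sum_{U\in\U}T_U(f)=o(1)\E(f)$;
\item[(T3)] $\sum_{uv\in F,\ u,v\in Z}w_{uv}(f(u)+f(v))=o(1)\N(f)$.
\end{itemize}
It is \emph{very thin} if also
\begin{itemize}
\item[(T4)] $\sum_{z\in Z}\sum_{v:\,zv\in F}w_{zv}Pf(z)^2=o(1)\N(f)$.
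\end{itemize}
\end{defn}
By (T1), (T2) and \eqref{basic}, a thin family satisfies, for all indicators $f$,
\begin{equation}\label{tz}
\sum_{z\in Z}t_z(f)=o(1)\E(f),\qquad\text{where }\ t_z(f)=\sum_vw_{zv}(f(v)-Pf(z))^2.
\end{equation}

Given $0<\delta<1$, put $\mu=\delta^{1/8}$. A vertex is \emph{heavy} if it meets at least $\mu k$ edges of $F$, and \emph{light} otherwise. Let $S$ be the set of heavy vertices that have fewer than $\sqrt k$ heavy vertices within distance $8$.

\begin{lem}\label{distribute}
In Case II, let $\theta^{1/10}\le\delta=o(1)$ and $\delta k\lesssim d\le k$. Let $K/d$ be tame, with $O(\mu d)$ edges of $K\cap F$ at each light vertex. Let $\U$ be a family of units of bounded diameter in $G$, with each vertex in $O(\delta d)$ units. Suppose that $\sum T_U\lesssim k\E$ for all $f$, and $\sum T_U\lesssim\delta d\,\E$ on indicators. Each unit may carry one marked edge joining two of its vertices, where the marked edges are distinct and form a set $X$ with $\V_X\lesssim\delta d\,\N$.

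Then there are $D\asymp\delta^{-1/2}$, a partition of $\U$ into families $\U_j$, and edge-disjoint subgraphs $Y_j\subseteq K$ such that
\begin{itemize}
\item[(a)] $Y_j/D-K/d$ is $o(1)$-negligible;
\item[(b)] $\U_j$ is thin for $Y_j/D$, and very thin if its units avoid $S$;
\item[(c)] the marked edges $X_j$ of $\U_j$ satisfy $\V_{X_j}=o(D)\N$.
\end{itemize}
\end{lem}
\begin{proof}
We split the graph and the family together, recursively. Denote the current data by $(Y,\U,d)$, and let $m(z)$ be the number of current units containing $z$. Along with $m$ we follow
\begin{align*}
p(v)&=\frac1d\sum_{z:\,zv\in Y}m(z),&
q_1(f)&=\frac1d\sum_zm(z)\sum_{v:\,zv\in Y}(Pf(z)-Pf(v))^2,\\
q_2(f)&=\sum_{U\in\U}T_U(f),&
q_3(f)&=\sum_{z\text{ heavy},\ z\notin S}m(z)Pf(z)^2,\\
\ell_1(f)&=\frac1d\sum_{z\text{ light}}m(z)\deg_{Y\cap F}(z)Pf(z),&
\ell_2(f)&=\V_X(f).
\end{align*}
One step has two parts. First halve $Y$ into $Y',Y''$, using $p,q_1,\ell_1$ as extra tests. Then halve $\U$ into $\U',\U''$, using all seven quantities as tests, for both $Y'$ and $Y''$. Continue with $(Y',\U',d/2)$ and $(Y'',\U'',d/2)$. Each quantity is halved, up to the error given by Lemma~\ref{tests}.

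The vector test $m$ has size $O(1)$, so $m=O(\delta d+1)$ throughout. The other tests have the following parameters, up to constant factors.
\[
\begin{array}{c|cccccc}
&p&q_1&q_2&q_3&\ell_1&\ell_2\\\hline
\text{size}&\delta+d^{-1/2}&\theta&\theta&\theta+1/(\mu\sqrt k)&\mu&1\\
\text{total}&&\delta d+1&d/\delta&(\delta d+1)/\mu&\delta d+1&d
\end{array}
\]
The totals for $q_2$ and $\ell_2$ persist by induction on the steps. The size for $\ell_1$ holds because halving keeps $\deg_{Y\cap F}(z)=O(\mu d)$ at light vertices, as long as $d\gtrsim\delta^{-1/2}$. For $q_3$ we replace $\E$ by the form $\E(f)+\mu\sum_{z\text{ heavy}}f(z)^2$, which is at most $\N$ on indicators. The size then follows by comparing $Pf(z)$, through \eqref{lev}, with the values of $Pf$ at $\sqrt k$ nearby heavy vertices.

Stop when $d\asymp\delta^{-1/2}$. An error made at an earlier value $d'$ is multiplied by $O(d/d')$. On indicators, the initial values contribute $O(\delta d)$ times the relevant scale, or $O(\delta d/\mu)$ for $q_3$. Summing the errors gives, on indicators,
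\[
m=O(1),\quad p=O(\delta^{1/4}),\quad q_1+q_2=o(1)\E,\quad q_3+\ell_1=o(1)\N,\quad \ell_2=O(\delta^{-1/4})\N.
\]
Since $m=O(1)$, each family splits greedily into $O(1)$ families of disjoint units. Halve its graph $O(1)$ more times, so that each of these families has its own part. The bounds grow by at most a constant factor.

This gives (a), (c), (T1) and (T2), and it gives (T4) with $Z\setminus S$ in place of $Z$. For (T3), the vertices of $S$ contribute at most $O(\delta^{1/4}/\mu)\N=o(1)\N$. At the other vertices use $f\le2(Pf)^2+2(f-Pf)^2$, together with (T4) and (T1).
\end{proof}

\subsection{Choosing a signing}
The next lemma is the core of the proof. It gives a bipartition whose crossing edges are almost regular and well connected, even if the signs on a thin set are prescribed.

\begin{lem}\label{sign}
In Case II, let $K/d$ be good with $d\to\infty$, and fix $\varepsilon>0$. Let $\U$ be a thin family for $K/d$ whose units are unions of pairs. Prescribe signs on its union $Z$, opposite on partners. Then these extend to a signing $s$, opposite on partners, for which there is an $s$-good weighting $w\le\frac94K/d$ satisfying, on indicators,
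\begin{equation}\label{share}
\E_w(Pf)\ge\tfrac12\E_{K/d}(Pf)-\varepsilon\E(f),\qquad \V_w\ge\tfrac12\V_{K/d}-\varepsilon\N.
\end{equation}
Moreover, every vertex meets $\gtrsim d$ internal edges of $K\cap B$.
\end{lem}
\begin{proof}
\textbf{Step 1: classes of pairs.} Fix a large integer $q$. Colour the pairs with $\mathbb Z_q$ so that as few edges of $K$ as possible are monochromatic. Do the same for $K\cap F$. The two colourings divide the pairs into $q^2$ \emph{classes}. Let $O$ be the set of edges of $K$ that join different pairs of one class.

Add a constant to the colours on a union of pairs. By minimality, at most a $1/q$ fraction of the edges leaving that union are monochromatic. So $\deg_O\lesssim d/q$, and for indicators constant on pairs we have $\E_O\le\E_K/q$ and $\V_O\le\V_K/q$. By \eqref{order}, any indicator $f$ becomes constant on pairs after $O(\E(f))$ changes. Using \eqref{basic} as well, we get for all indicators
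\begin{equation}\label{own}
\E_{O/d}(f)+\E_{O/d}(Pf)\lesssim\E(f)/q,\qquad \V_{O/d}(f)\lesssim\N(f)/q.
\end{equation}
For large $q$, the weighting $(K-O)/d$ is therefore strong, and one minus its degree is $O(1/q)$-small. Lemma~\ref{correct}(i) gives a weighting $\omega$ on $K-O$ with values in $[0.9/d,\,1.1/d]$ and $\deg_\omega=1$.

From now on $q$ is fixed. Let $W$ be the weighted adjacency matrix of $\omega$, with edges between partners omitted. Write $W=W_B+W_F$ according to the type of the edge. Then $W$ joins no two vertices of the same class. For functions $a,a'$ on $V$, or for sets viewed as indicators, put
\[
\D(a,a';g)=\sum_{y,v}W_B(y,v)a(y)a'(v)(g(y)-g(v))^2,\qquad \D(g)=\D(1,1;g).
\]
Edges between partners contribute only $O(1/d)\E$ to $\E_\omega$. So $\D\gtrsim\E$ on indicators, and the row sums $b(y)$ of $W_B$ satisfy $1\lesssim b(y)\le1$.

Let $Qf(y)=(W_Bf)(y)/b(y)$. Then $\|f-Qf\|_2^2\lesssim\E(f)$, and hence $\D(Qf)\lesssim\E(f)$. By \eqref{avg}, $(Qf(u)-Qf(v))^2=o(1)\E(f)$ on every edge.

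\textbf{Step 2: a sparse set of hubs.} Fix a small $\beta>0$, to be chosen last. Constants implied by $O$ and $\lesssim$ will not depend on $\beta$.

Give each pair the value $2\beta$, and regard this as a function $j$ on $V$. Round the values to $0$ or $1$, one class at a time. In the variables of one class, $W_Bj$ is a vector test of size $o(1)$. Likewise $\D(j,1;Qf)$ and $\D(j,j;Qf)$ are quadratic tests of size $o(1)$ and total $O(1)$. We obtain a union $J$ of pairs with
\begin{equation}\label{hub1}
\begin{gathered}
W_B1_J=2\beta b+o(1),\qquad \D(J,V;Qf)=2\beta\D(Qf)+o(1)\E(f),\\
\D(J,J;Qf)=4\beta^2\D(Qf)+o(1)\E(f).
\end{gathered}
\end{equation}

\textbf{Step 3: the signs.} Start with the prescribed signs on $Z$ and with $s=0$ elsewhere. Each remaining pair has one variable in $[-1,1]$, as partners always receive opposite values. Round these variables to $\pm1$ in at most $2q^2$ batches: first the pairs in $J$, class by class, and then the other pairs, class by class. Put $x_{1,2}=(1\pm\sigma s)/2$, which end as the indicators of the sheets. Sums over $uv$ below run over unordered edges. We use the following tests.
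\begin{itemize}
\item[(A)] The vector tests $W_Bs$, $W_Fs$ and $W_B(1_Jx_i)$.
\item[(B)] The quadratic tests $\D(1_Jx_i,1_Jx_i;Qf)$ and $\sum_{uv}W(u,v)s(u)s(v)(Pf(u)-Pf(v))^2$.
\item[(C)] The linear tests $\Lambda_0(f)=\ip{Ws}f$,
\begin{align*}
\Lambda_1(f)&=\sum_{uv}W(u,v)s(u)s(v)\big(\sigma(u)f(u)+\sigma(v)f(v)\big),\\
\Lambda_2(f)&=\sum_{uv}W_F(u,v)s(u)s(v)\big(f(u)+f(v)\big).
\end{align*}
\end{itemize}

We first check that their initial values differ from their values at $s=0$ by $o(1)$, by $o(1)\E$ or by $o(1)\N$, on indicators. For (A) this is (T1). For (B) it follows from (T1), (T2) and \eqref{tz}, because $(Qf(z)-Pf(z))^2\lesssim t_z(f)$ and $\|Qf-Pf\|_2^2\lesssim\E(f)$. For $\Lambda_1$ and $\Lambda_2$ only edges inside $Z$ matter. Those in $F$ are covered by (T3), and those in $B$ by (T1), \eqref{basic} and \eqref{tz}.

For $\Lambda_0$, let $\iota_z\in\{0,1\}$ be nearest to $Pf(z)$. For every $v$ we have $|f(v)-\iota_z|\le4(f(v)-Pf(z))^2$ and $|Pf(z)-\iota_z|\le|f(v)-Pf(z)|$. Partners $z,z'$ have equal row sums in $W$, so
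\[
|Wf(z)-Wf(z')|\lesssim t_z(f)+t_{z'}(f)+(Pf(z)-Pf(z'))^2.
\]
Summing over the pairs in $Z$ gives $|\Lambda_0(f)|=o(1)\E(f)$ initially.

Next we check the sizes in a batch. The tests in (A) and (B) have size $o(1)$, and those in (B) have total $O(1)$. In particular $W_Bs$ and $W_Fs$ stay $o(1)$. In $\Lambda_0$, the pair $\{u,u'\}$ has coefficient $Wf(u)-Wf(u')$, which is $o(1)\E(f)^{1/2}$ by \eqref{avg} and \eqref{lev}. So this test is neutral. In $\Lambda_1$, by \eqref{avg} and \eqref{basic}, the coefficient of $s(u)$ is
\[
\sigma(u)(Ws)(u)f(u)+\sum_vW(u,v)s(v)\sigma(v)f(v)=2\sigma(u)(W_Fs)(u)\,Pf(u)+o(1)\E(f)^{1/2}.
\]
Here $|(W_Fs)(u)|$ is $o(1)$, and it is at most the weight of the $F$-edges at $u$. Also $Pf$ differs on partners by $o(1)\E(f)^{1/2}$. So $\Lambda_1$ is a linear test of size $o(1)$ and total $O(1)$. The same holds for $\Lambda_2$.

At the end we therefore have $|\Lambda_0|=o(1)\E$ and $|\Lambda_1|+|\Lambda_2|=o(1)\N$. The sets $J_i=J\cap V_i$ satisfy, on indicators,
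\begin{equation}\label{hub2}
W_B1_{J_i}=\beta b+o(1),\qquad \D(J_i,J_i;Qf)=\beta^2\D(Qf)+o(1)\E(f).
\end{equation}

In the batches outside $J$, the sets $J_i$ are already known, and we impose one more condition for each $i$. Put
\[
\var_y(f)=\min_{c\in\mathbb R}\sum_{v\in J_i}W_B(y,v)(f(v)-c)^2,\qquad
\R(f)=\sum_{v\in J_i}(f-Qf)(v)^2+\beta\E(f).
\]
For $v\in J_i$ adjacent to $y$ we have $(f(v)-Qf(y))^2\le3\R(f)$. So the form $\var_y$ has trace $O(\beta)$ relative to $\R$. Apply Theorem~\ref{round}(ii) to $\sum_yx_i(y)\var_y$, with $\lambda$ a large constant times $\beta$. The error in a batch is at most $O(\beta)\R$ plus a quarter of the sum of its forms $\var_y$. Hence
\begin{equation}\label{var}
\sum_{y\in V_i\setminus(J\cup Z)}\var_y\ge\frac14\sum_{y\notin J\cup Z}\var_y-O(\beta)\R.
\end{equation}

\begin{cla}\label{dom}
If $\beta$ is small enough, every indicator on $V_i$ extends to an indicator $f$ on $V$ with $\E(f)\lesssim\beta^{-2}\D(V_i,V_i;f)$.
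\end{cla}
\emph{Proof of Claim~\ref{dom}.} For $y\notin V_i$, let $f(y)$ be the $W_B$-weighted majority value on the neighbours of $y$ in $J_i$. Put
\[
g=Qf,\qquad h=f-g,\qquad e=\D(V_i,V_i;f),\qquad a=\D(V,J_i;f).
\]
By the Cauchy--Schwarz inequality, $\sum_{J_i}h^2\lesssim a$. By the majority rule, $a\le e+2\sum_y\var_y(f)$.

We split this sum into three parts. The vertices outside $J\cup Z$ contribute at most $4e+O(\beta)\R(f)$, by \eqref{var}. Those in $Z$ contribute $o(1)\E(f)$, by \eqref{tz}. For $y\in J$ take $c=g(y)$. By \eqref{hub1}, these vertices contribute at most a constant times $\beta\sum_{J_i}h^2+\D(J,J;g)\lesssim\beta\R(f)$. Thus $a\lesssim e+\beta a+\beta^2\E(f)$, and for small $\beta$,
\[
a\lesssim e+\beta^2\E(f).
\]
Now \eqref{hub2} and $g=f-h$ give
\[
\beta^2\D(g)\lesssim\D(J_i,J_i;f)+\beta\sum_{J_i}h^2+o(1)\E(f)\lesssim e+\beta^3\E(f).
\]
Next write $h(y)=(f(y)-f(v))+h(v)+(g(v)-g(y))$. Square, and sum over $y\in V$ and $v\in J_i$ with weights $W_B(y,v)$. By \eqref{hub1} and \eqref{hub2},
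\[
\beta\|h\|_2^2\lesssim a+\beta\D(g)+o(1)\E(f).
\]
Altogether,
\[
\E(f)\lesssim\D(f)\lesssim\D(g)+\|h\|_2^2\lesssim\beta^{-2}e+\beta\E(f).
\]
For small $\beta$ the last term is absorbed, and the claim follows.

\textbf{Step 4: the weighting.} Put $w_{uv}=\omega_{uv}(1-s(u)s(v))$, except that $w=\omega$ on edges between partners. Then $w$ is supported on crossing edges and $w\le2.2K/d$. Also $1-\deg_w=s\cdot Ws$, so
\[
\ip{s(1-\deg_w)}f=\Lambda_0(f),\qquad \ip{\sigma(1-\deg_w)}f=\Lambda_1(f),\qquad \V_w=\V_\omega-\Lambda_2.
\]
By (B), $\E_w(Pf)=\E_\omega(Pf)+o(1)\E(f)$. For large $q$, \eqref{own} now gives \eqref{share} and $\E+\V_w\gtrsim\N$. Since $W_Bs=o(1)$, about half of the $W_B$-weight at each vertex is crossing and about half is internal. With Claim~\ref{dom}, this shows that $w$ is $s$-good and proves the last statement.
\end{proof}

\subsection{Removing bipartite subgraphs and perfect matchings}
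The unit \emph{generated} by an edge consists of its ends and their partners.

\begin{lem}\label{extract}
In Case II, let $K/d$ be good with $d\to\infty$, fix $\varepsilon>0$, and put $r=\lfloor3d/20\rfloor$. Let $X$ be a set of edges outside $K$ with $\V_X=o(d)\N$, whose generated units are disjoint and form a thin family for $K/d$. Then there is an $r$-regular bipartite graph $C$ with $X\subseteq C\subseteq K\cup X$. If $X=\emptyset$, then moreover $(K-C)/(d-r)$ is good and, on indicators,
\[
\E_{K-C}(Pf)\le\tfrac{19}{20}\E_K(Pf)+\varepsilon d\,\E(f),\qquad \V_{K-C}\le\tfrac{19}{20}\V_K+\varepsilon d\,\N.
\]
\end{lem}
\begin{proof}
Prescribe opposite signs on the ends of each edge of $X$, and apply Lemma~\ref{sign}. Lemma~\ref{sample} with $p_1=p_2=dw/10$ gives disjoint subgraphs $Y_1,Y_2$. The weighting $Y_2/d$ is $s$-strong.

By (T2) and \eqref{basic}, $\E_X\lesssim\E$ on indicators. So $\deg_X/d$ is $(o(1),s)$-small. The constant function $1$ is $(O(1),s)$-small, because $w$ is $s$-good. It follows that
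\[
\big(r-\deg_{X+Y_1+Y_2/2}\big)/d
\]
is $(o(1),s)$-small. By Lemma~\ref{correct}(ii), changing the weights $1/2$ on $Y_2$ by $o(1)$ makes all degrees exactly $r$. Integrality gives an $r$-regular graph $C$ of crossing edges with $X\cup Y_1\subseteq C\subseteq X\cup Y_1\cup Y_2$.

Let $X=\emptyset$. Since $p_1+p_2\le1/2$, the graph $K-C$ keeps at least half of $\B_K$ and of $\V_K$, up to $o(d)\E$ and $o(d)\N$ respectively. As $C$ is regular, $(K-C)/(d-r)$ is good. The two inequalities follow from $Y_1\subseteq C$ and \eqref{share}.
\end{proof}

\begin{lem}\label{hall}
Let $Y/D$ be $s$-good, and let $\U$ be very thin for it, with union $Z$. Suppose that $s$ sums to zero on $U\cap V_i$ for each unit $U$ and each $i$. Then the graph obtained from $Y$ by deleting $Z$ has a perfect matching.
\end{lem}
\begin{proof}
By Lemma~\ref{correct}(ii) there is a weighting $x=(1+o(1))Y/D$ with $\deg_x=1$. Hence $s$ sums to zero on $V$, and so on $V\setminus Z$. Suppose that Hall's condition fails. Then there is an indicator $\varphi$ on $V\setminus Z$ with $\sum s\varphi\ge1$, such that $s(u)\varphi(u)+s(v)\varphi(v)\le0$ on every edge of $Y$ that avoids $Z$.

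For $z\in Z$, let $\varphi(z)$ be the majority value on the neighbours of $z$ in $Y\cap B$ outside $Z$. There are $\gtrsim D$ such neighbours, all in the sheet of $z$. Let $c$ be the $x$-weight of the edges cut by $\varphi$, and choose $f_1,f_2,r_\pm$ as in \eqref{star}. For $z\in Z\cap V_i$, the majority rule gives
\begin{equation}\label{maj}
(\varphi(z)-Pf_i(z))^2\lesssim t_z(f_i).
\end{equation}
If $v\in V_j$ is a neighbour of $z$ in $Y$, then
\[
\varphi(z)-\varphi(v)=(\varphi(z)-Pf_i(z))+(Pf_i(z)-Pf_j(z))+(Pf_j(z)-f_j(v)).
\]
The middle term vanishes unless $zv\in F$, and its square is at most $Pr_+(z)^2+Pr_-(z)^2$. By \eqref{maj}, \eqref{tz}, (T4) and \eqref{star}, the cut edges that meet $Z$ have weight $o(1)c$. Therefore
\[
\sum_Vs\varphi=\sum_{uv}x_{uv}\big(s(u)\varphi(u)+s(v)\varphi(v)\big)\le-c+o(1)c.
\]
On the other hand, $\sum_Us\varphi$ is an integer, so its absolute value is at most its square. By \eqref{maj} and the hypothesis on $s$, this square is at most a constant times $\sum_i\big(T_U(f_i)+\sum_{z\in U}t_z(f_i)\big)$. Summing over the units gives $\sum_Vs\varphi\ge1-o(1)c$, a contradiction.
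\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{main}]
In both cases we split $G$ into perfect matchings and regular bipartite graphs. By K\"onig's theorem, this contradicts the choice of $G$.

\textbf{Case I.} We may assume $F\ne\emptyset$. Let $F^\pm$ be the set of edges of $F$ on the side $\sigma=\pm1$. Then $k\sum\sigma=2(|F^+|-|F^-|)=o(k)$, so $|F^+|=|F^-|$. Take $s=\sigma$. The functional $\ip{\sigma\deg_F/k}f$ vanishes on constants and is $o(1)$ on indicators. Hence $B/k$ is $s$-good. By halving, $B$ contains $|F|$ disjoint subgraphs $Y$ with $Y/D$ being $s$-good, where $D\asymp k/|F|\to\infty$.

Match $F^+$ with $F^-$ arbitrarily. The ends of two matched edges form a unit $U$. We claim that $\{U\}$ is very thin for every $Y/D$. Only the bound $T_U(f)=o(1)\E(f)$ needs an argument, and we may assume $1/3\le\E(f)\le\theta^{-1/2}$. Put $\eta=\theta^{1/5}$. By \eqref{lev}, $Pf$ changes by at most $\eta$ along an edge. If some value of $Pf$ lay in $[2\eta,1-2\eta]$, then $|f-Pf|\ge\eta$ at $k$ vertices, contrary to \eqref{basic}. As $G$ is connected, $Pf$ varies by at most $2\eta$ in all, which proves the bound.

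By Lemma~\ref{hall}, each two matched edges extend to a perfect matching using their own graph $Y$. What remains of $G$ is regular and bipartite.

\textbf{Case II.} For the moment fix a small $\delta>0$, which determines $\mu$ and $S$.

\emph{Reserves.} Apply Lemma~\ref{sign} to $G/k$ with $\U=\emptyset$, and then Lemma~\ref{correct}(ii). We get a signing $s$ and an $s$-good weighting $w_0\le3/k$ with all degrees $1$. This $s$ is kept to the end of the proof.

Let $S'$ be the union of the pairs that meet $S$. By the definition of $S$, each vertex has at most $2\sqrt k$ neighbours in $S'$. For each $u\notin S'$, spread a unit of weight evenly over the internal $B$-edges from $u$ to $V\setminus S$. There are $\gtrsim k$ of these, so the resulting weighting $w_1$ is $O(1/k)$. On indicators,
\[
|\ip{\sigma\deg_{w_1}}f|\lesssim\E(f),\qquad
|\ip{s\deg_{w_1}}f|\le2\Big|\sum_{u\notin S'}s(u)f(u)\Big|+O(\E(f))\lesssim\E(f),
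\]
where the last step uses \eqref{order}. So Lemma~\ref{correct}(ii) gives an absolute constant $\gamma>0$ and a weighting $w_0'$ between $w_0/2$ and $2w_0$ such that $w_*=w_0'+\gamma w_1$ has all degrees $1$.

We check that $w_*$ is good. Given an indicator $f$, extend its restrictions to the sheets to indicators $f_i$ with $\E(f_i)\lesssim\B_{w_0}(f)$. Put $r=|f_1-f_2|$. An internal $B$-edge $uv$ joins the two sheets, so
\[
r(u)\le|f(u)-f(v)|+\sum_i|f_i(u)-f_i(v)|.
\]
Averaging gives $\sum_{u\notin S'}r(u)\lesssim\B_{w_*}(f)$. Comparing each vertex of $S'$ with its neighbours outside $S'$ gives $\sum_{S'}r\lesssim\sum_{V\setminus S'}r+\E(r)$. Hence $\E(f)\le\E(f_1)+\sum_Vr\lesssim\B_{w_*}(f)$. The other conditions are inherited from $w_0$.

Apply Lemma~\ref{sample} to $G/k$ with the weightings $kw_0/20$, $\delta kw_*$ and $\delta kw_*$. We obtain disjoint subgraphs $H,R,R'$. Here $H/(k/20)$ is $s$-good, while $R/(\delta k)$ and $R'/(\delta k)$ are good. The implied constants do not depend on $\delta$, and the sampling errors are $O(k^{-1/2}/\delta)$. All internal edges of $R\cup R'$ lie in $B$ and avoid $S$. Each vertex outside $S'$ meets $\gtrsim\delta k$ internal edges of $R'$.

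\emph{Removing the bulk.} The graph $G-H-R-R'$, normalized by $(19/20-2\delta)k$, is good. Apply Lemma~\ref{extract} to it repeatedly, with $X=\emptyset$ and $\varepsilon=\delta^2/100$. After a number of steps depending only on $\delta$, the remaining graph $X^*$ satisfies, on indicators,
\begin{equation}\label{left}
\deg_{X^*}\le\delta^2k,\qquad \E_{X^*}(Pf)\le\delta^2k\,\E(f),\qquad \V_{X^*}\le\delta^2k\,\N.
\end{equation}
For each fixed small $\delta$ this succeeds for all sufficiently late graphs of the sequence. So from now on we may let $\delta\to0$ slowly, with $\delta\ge\theta^{1/10}$.

\emph{Removing $X^*$.} Take the units generated by the edges of $X^*$, and mark these edges. By \eqref{left} and \eqref{order}, Lemma~\ref{distribute} applies with $K=R$ and $d=\delta k$. Apply Lemma~\ref{extract} to each $Y_j/D$ and $X_j$. This gives edge-disjoint regular bipartite subgraphs of $R\cup X^*$ that cover $X^*$. After removing them we have a regular graph $G^*$ with
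\[
H\cup R'\subseteq G^*\subseteq H\cup R'\cup R.
\]

\emph{Matching the internal edges.} Call an internal edge \emph{positive} or \emph{negative} according to the value of $s$ at its ends. Let $a_+(v)$ and $a_-(v)$ count the positive and negative edges of $G^*$ at $v$. The degree of $G^*$ is $k/20+O(\delta k)$. On indicators we have
\[
|\ip sf|\lesssim\E(f),\qquad |\ip{s(\deg_H-k/20)}f|\lesssim\sqrt k\,\E(f),\qquad \E_{R\cup R'}(f)\lesssim\delta k\,\E(f).
\]
Together these give
\begin{equation}\label{flux}
|\ip{a_+-a_-}f|\lesssim\delta k\,\E(f).
\end{equation}
In particular, there are equally many positive and negative edges.

We match them at bounded distance, by an argument in the spirit of Laczkovich \cite{Lac}. Take the graph given by Lemma~\ref{sparse} for $S'$, join all partners, and call the result $G_1$. It has bounded degree and $\E_{G_1}\asymp\E$. For $A\subseteq V$, let $A_i$ be the set of vertices within distance $i$ of $A$ in $G_1$, and let $\partial A$ be the set of edges of $G_1$ leaving $A$.

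Let $\tilde a_\pm$ arise from $a_\pm$ by spreading the value at each vertex evenly over its ball of radius two. Every such ball contains a pair outside $S'$. With \eqref{flux}, this gives constants $c,c'>0$ such that
\[
\tilde a_\pm\ge c\delta k\ \text{ everywhere},\qquad |\tilde a_+(A)-\tilde a_-(A)|\le c'\delta k|\partial A|.
\]
For any positive integer $\rho$, some $i<\rho$ has $|\partial A_i|\lesssim|A_\rho\setminus A|/\rho$. If $\rho$ is a large constant, then
\[
\tilde a_-(A_\rho)-\tilde a_+(A)\ge c\delta k|A_\rho\setminus A|-c'\delta k|\partial A_i|\ge0.
\]
Hence $a_+(A)\le a_-(A_{\rho+4})$ for every $A$. By Hall's theorem, the positive and negative edges can be matched so that matched edges are within distance $\rho+4$ in $G_1$.

\emph{Completion.} The ends of two matched edges form a unit $U$, which has bounded diameter and avoids $S$. Each of the two edges has one end in each sheet, so $s$ sums to zero on $U\cap V_i$. Each vertex lies in $O(\delta k)$ units. Since $G_1$ has bounded degree, for all $f$,
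\[
\sum_UT_U(f)\lesssim\E_{R\cup R'}(Pf)+\delta k\,\E_{G_1}(Pf)\lesssim\delta k\,\E(f).
\]
Apply Lemma~\ref{distribute} with $K=H$, $d=k/20$ and no marked edges. By Lemma~\ref{hall}, the internal edges of each $\U_j$ extend to a perfect matching using edges of $Y_j$. These perfect matchings are disjoint and cover all internal edges of $G^*$. What remains is regular and bipartite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi} and Corollary~\ref{drg}]
By Lemma~\ref{foster}, each edge of a connected $k$-regular equiarboreal graph of order $n$ has resistance distance $2(n-1)/(kn)<2/k$. So Theorem~\ref{main} applies, and Theorem~\ref{godsil} covers colour classes. For each $k$ with $3\le k<k_0$ there are only finitely many connected distance-regular graphs of degree $k$, by \cite{BDKM}. In degrees one and two, the graphs of even order are $K_2$ and the even cycles.
\end{proof}

\section{Conclusions}\label{s4}
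For large degree, the perfect matching in Theorem~\ref{syx} can be replaced by a whole 1-factorization. The resistance hypothesis of Theorem~\ref{main} is best possible apart from the value of $\theta_0$, which cannot exceed $1$. To see this, let $k$ be even. Delete $(k-2)/2$ disjoint edges from each of two copies of $K_{k+1}$, and restore regularity by $k-2$ disjoint edges between the copies. Every perfect matching uses one of these edges, so there is no 1-factorization. Spreading a unit current evenly over them shows that all edge resistances are at most $(3+o(1))/k$.

Our proof gives no useful value of $k_0$, so it does not decide the small cases of Conjectures~\ref{c1} and~\ref{c2}. We do not know whether the Petersen graph is the only exception in Corollary~\ref{drg}. We also do not know whether the resistance hypothesis can be weakened to the requirement that every cut with more than $k/2$ vertices on each side has at least $Ck$ edges, for a large constant $C$.

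\appendix
\section{Proof of Theorem~\ref{round}}
Write $\TV$ for total variation distance. The first lemma and its proof are due to Karingula and Lovett \cite{KL}, who simplified the argument of \cite{GFL}. We repeat the proof because we need measures that are not finitely supported.

\begin{lem}\label{KL}
Let $\pi$ be a probability measure on $\mathbb R^m$ with finite mean $\bar\pi$. Suppose that $\TV(\pi,\pi+6v_i)\le1/3$ for $i=1,\dots,N$. Then there are signs $\epsilon_i$ and a probability measure $\nu\ll\pi$ with mean $\bar\pi+\sum\epsilon_iv_i$.
\end{lem}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $\pi_\pm$ be the translates of $\pi$ by $\pm3v_N$. Define $\pi'$ on $\mathbb R^m\times\{0,1\}$ to be $\frac12\max(\pi_+,\pi_-)$ on level $0$ and $\frac12\min(\pi_+,\pi_-)$ on level $1$. It is a probability measure with mean $(\bar\pi,b)$, where $b\ge1/3$. Sorting two numbers does not increase $\ell_1$-distances, so $\pi'$ satisfies the hypothesis for the vectors $(v_i,0)$, $i<N$.

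Induction gives $\nu'\ll\pi'$ with mean $(\bar\pi+\sum_{i<N}\epsilon_iv_i,\,b)$. Translate each part of its level $0$ by $3v_N$ or $-3v_N$, so that it becomes absolutely continuous with respect to $\pi$. Level $1$ has mass $b$, and it can be divided between the two translations in any proportion. The mean thus moves by $\tau v_N$, where $\tau$ ranges over a closed subinterval of $[-3,3]$ of length $6b\ge2$. Such an interval contains $1$ or $-1$.
\end{proof}

For vectors we use a product density, as in \cite{GFL,KL}. Let $\phi(y)=\prod_j\cos(\pi y_j/2)$ on the cube $[-1,1]^m$, and let $\phi=0$ elsewhere. Then $\phi^2$ is a density with mean zero, and $\|\partial_a\phi\|_2=\frac\pi2\|a\|_2$. By the Cauchy--Schwarz inequality, translating this density by $a$ moves it by at most $\frac\pi2\|a\|_2$ in total variation.

The next lemma is the matching construction for matrices. Akbas and Sra have also obtained Kadison--Singer bounds from the signing theorem of \cite{GFL}; see the account in \cite{KL}. Our construction uses the fact, central to \cite{MSS}, that a determinant is affine in rank-one perturbations.

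\begin{lem}\label{noise}
Let $A_1,\dots,A_N$ be positive semidefinite matrices, and let $L\ge1$. There is a random symmetric matrix $\Xi\preceq I$, with finite mean, such that
\[
\mathbb E\,\Xi\succeq-L\sum_i(\tr A_i)A_i,\qquad \TV(\Xi,\Xi+A_i)\le2L^{-1/2}+\tr A_i\quad\text{for all }i.
\]
\end{lem}
\begin{proof}
Write $A_i=\sum_{a\in\mathcal I_i}u_au_a^T$ with $u_a\ne0$ and disjoint index sets $\mathcal I_i$. We may assume $A_i\ne0$. For $a\in\mathcal I_i$ put $L_a=L\tr A_i/\|u_a\|^2$, so that $\sum_{a\in\mathcal I_i}1/L_a=1/L$. Define
\[
X(y)=\sum_ay_au_au_a^T,\qquad \mathcal K=\{y:X(y)\prec I\},\qquad h(y)=\det(I-X(y)).
\]
The polynomials $h$ and $h_a=-\partial_ah$ are affine in each variable, and they are nonnegative on $\overline{\mathcal K}$. Also $h=0$ on $\partial\mathcal K$, $h(0)=1$ and $h_a(0)=\|u_a\|^2$.

Let $\mathbf b_\tau$ be a Brownian motion from $0$ with independent coordinates of variance $L_a\tau$, and let $T$ be its exit time from $\mathcal K$. Both $h(\mathbf b_\tau)$ and $h_a(\mathbf b_\tau)$ are martingales. By optional stopping,
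\[
\rho(dy)=h(y)\,\mathbb P(\mathbf b_1\in dy,\ T>1)
\]
is a probability measure on $\mathcal K$. Let $\Xi=X(y)$, where $y$ has law $\rho$. It\^o's formula for $y_ah(y)$ gives
\begin{equation}\label{mean}
\mathbb E_\rho\,y_a=-L_a\,\mathbb E\int_0^{1\wedge T}h_a(\mathbf b_\tau)\,d\tau\ge-L_a\|u_a\|^2,
\end{equation}
since $h_a(\mathbf b_{\tau\wedge T})$ is a nonnegative martingale. This proves the bound on $\mathbb E\,\Xi$.

The density of $\rho$ is $g\cdot r$, where $g$ is the Gaussian density of $\mathbf b_1$. Here $r(y)$ is $h(y)$ times the probability that the Brownian bridge from $0$ to $y$ stays in $\mathcal K$. This bridge is $\tau y$ plus a process that does not depend on $y$, and $\mathcal K$ is closed under decreasing coordinates. So $r$ is nonincreasing in each coordinate.

Fix $i$. Let $e$ be the indicator vector of $\mathcal I_i$, and put $\ell(y)=\sum_{a\in\mathcal I_i}y_a/L_a$. Then
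\[
(gr)(y-e)\ge(gr)(y)\exp\big(\ell(y)-1/(2L)\big),
\]
and so $\TV(\rho,\rho+e)\le\mathbb E_\rho\,\ell_-+1/(2L)$. By Harris's inequality for the product measure $g$, we have $\mathbb E_\rho\,\ell_+\le\mathbb E_g\,\ell_+\le L^{-1/2}$. By \eqref{mean}, $\mathbb E_\rho\,\ell\ge-\tr A_i$. Hence $\mathbb E_\rho\,\ell_-\le L^{-1/2}+\tr A_i$. Since $X(e)=A_i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}]
Choose bases in which each $\R$ is the identity. Let $L$ and $C$ be large in terms of $t$. The vector $v_i$ has one block $a_i/(C\alpha)$ for each vector family. It has two blocks, $A_i/(C\lambda)$ and $-A_i/(C\lambda)$, for each family of forms.

Let $\pi$ be a product measure, with the density $\phi^2$ on each vector block. On each matrix block use the law given by Lemma~\ref{noise} for the matrices $6A_i/(C\lambda)$. Total variation is subadditive over products, so
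\[
\TV(\pi,\pi+6v_i)\le2t\big(2L^{-1/2}+10/C\big)\le1/3.
\]
The mean of the measure in Lemma~\ref{KL} lies in every closed convex set that carries $\pi$. We therefore get signs with
\[
\Big\|\sum\epsilon_ia_i\Big\|_\infty\le C\alpha,\qquad
\pm\sum\epsilon_iA_i\preceq C\lambda I+\frac{36L\alpha}{C\lambda}\sum A_i.
\]
The same bounds hold for every subset of the indices.

We finish by binary rounding, as in \cite{LSV}. If $x$ is dyadic, remove its binary digits from the last to the first. At digit $j$, add $2^{-j}\epsilon_i$ to the coordinates whose digit is $1$, using the signs for that subset. The errors sum to at most the bounds above. The general case follows by approximation, since there are finitely many vectors $\xi$.
\end{proof}

\end{document}
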